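\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\eps{\varepsilon}
\newcommand\dR{\mathrm{dR}}
\begin{document}
\title[Split double octic Calabi--Yau threefolds]
{The split members of eleven families of double octic Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The $L$--series of a Calabi--Yau threefold over $\QQ$ is expected to be
automorphic. A rigid threefold is known to correspond to a newform of weight
four (see \cite{GY}). For $h^{12}=1$ the simplest possibility is that the
$L$--series of $H^3$ factors as $L(f,s)L(g,s-1)$, with newforms $f$ and $g$ of
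weights four and two. We call such a threefold \emph{split}. Split threefolds
are also studied in physics, in connection with rank two attractors
(\cite{COES}).

Cynk and Meyer (\cite{CM}) listed 18 double octics, in eleven one--parameter
families, for which point counts suggest a splitting. They proved it for all
but one, $X_{154}$. The same exception is recorded in \cite{Burek}, and we know
of no later proof. They also conjectured that only isolated members of a family
can split. When the monodromy is Zariski dense in $\mathrm{Sp}_4$, the theorem
of Cadoret and Tamagawa (\cite{CT}) leaves finitely many rational parameters,
but does not find them. The only complete determination for such a family that
we know is due to Xiao and Wu (\cite{XW}). By a $31$--adic computer
calculation they showed that a Hulek--Verrill family has exactly one split
rational member.

In this paper we prove that $X_{154}$ is split, with the predicted forms, and
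we prove the converse of the resulting theorem: \emph{up to twist, the 18
threefolds are the only split rational members of the eleven families.} For
every other smooth rational member the $\ell$--adic middle cohomology is
absolutely irreducible for all $\ell\ge5$. Apart from one final example, we do
not treat the other one--parameter families of \cite{Meyer,CK}.

The splitting of $X_{154}$ comes from a Kummer fibration which was missing in
\cite{CM}. For the converse we work, as in \cite{XW}, in one $p$--adic residue
disc of the parameter line at a time. Near a degenerate member we restrict the
holomorphic three--form to small analytic pieces of the threefold, so that no
semistable model is needed. In discs of good reduction we use point counts and
a condition on the $p$--curvature. The calculations involve only the primes
$3,5,7,11$ and can be done by hand.

\section{Split double octics with $h^{12}=1$}

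Let $Q=P_1\cdots P_8$, where $P_1,\dots,P_4$ are $x,y,z,t$ and $P_5,\dots,P_8$
are the forms in row $n$ of table~\ref{tab}. The numbering of the rows is that
of \cite{Meyer,CM}. Every non--zero maximal minor of the eight forms is, up to
sign and a power of $2$, a product of factors of the polynomial $\delta(s)$.
Hence the resolution of $u^2=Q$ by blowing up multiple points and lines of the
arrangement (see \cite{Meyer}) gives a smooth projective family $X_n(s)$ over
$\ZZ[s,1/2\delta]$. Its fibers in characteristic zero are Calabi--Yau
threefolds with $h^{12}=1$. We write $\omega$ for the three--form given in an
affine chart by $dx\,dy\,dz/u$.

\begin{table}[htp]
\centering\small\def\arraystretch{1.25}
$\begin{array}{|c|l|l|c|}\hline
\text{no.}&u^2=xyzt\cdot\dots&\delta(s)&\text{split }s\\\hline\hline
4&(x+y)(y+z)(x+sy+sz-t)(x+y+sz-t)&s(s-1)&-1,2,\frac12\\\hline
8&(x+y)(y+z)(t-z)(sx-y-z+t)&s(s+1)&3\\\hline
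13&(x+y)(y+z)(x-z-t)(x-z-st)&s(s-1)&-1,2,\frac12\\\hline
21&(x+y)(y+z)((1-s)x+y-t)&s(s-1)&-1\\
&(s(s-1)x+sz+(s-1)t)&&\\\hline
53&(x+y)(z+t)(x+sy+sz+st)(x+y+sz+t)&s(s-1)&-1\\\hline
154&(x+y+z)(x+y+z-t)(y-sx+(s+1)(t-z))&s(s+1)(s+2)&2\\
&(sx+(s+1)z-st)&&\\\hline
244&(x+y+z+t)(x+y+sz+st)&s(s-1)(s-2)&-1\\
&(y+sz+t)(x+sz+t)&(2s-1)&\\\hline
249&(x+y+z)(x+z+t)(x+(s+1)y-sz+t)&s(s+1)(2s+1)&\frac12,-\frac32\\
&(sy-sz+t)&&\\\hline
267&(x+y+(s-1)z)(x+sy-z+t)&s(s-1)&-1,2,\frac12\\
&((s-1)y-sz+st)(sx+sy-z+st)&(s^2-s+1)&\\\hline
274&(x+y+z)(t-x-z)(sx+(s+1)y-z+t)&s(s+1)(s+2)&1\\
&(sx+sy-z+(s+1)t)&(2s+1)(s^2+s+1)&\\\hline
275&(x+y+z)(s(s-1)x+(s-1)^2z+t)&s(s-1)&-1,2,\frac12\\
&(y+(1-s)z+t)(s^2x+sy+t)&(s^2-s+1)&\\\hline
\end{array}$\\[2mm]
\caption{}\label{tab}
\end{table}

For $X$ over $\QQ$ put $V_\ell=H^3_{\text{\'et}}(X_{\bar\QQ},\QQ_\ell)$. Thus
$X$ is split if the trace of Frobenius on $V_\ell$ is $a_p(f)+p\,a_p(g)$ for
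almost all $p$. Multiplying $Q$ by a constant twists $V_\ell$ by a quadratic
character and does not affect this property.

\begin{theorem}\label{main}
Let $X=X_n(s)$, with $n$ as in table~\ref{tab}, $s\in\QQ$ and $\delta(s)\ne0$.
\begin{enumerate}
\item $X$ is split if and only if $s$ appears in the last column of the table.
In particular $X_{154}(2)$ is split; its newforms are
$f=\eta(2\tau)^4\eta(4\tau)^4$ of level $8$ and the weight two newform $g$ of
level $72$.
\item For all other $s$, $V_\ell$ is absolutely irreducible for every
$\ell\ge5$.
\end{enumerate}
\end{theorem}

The three values for no.~275 give projectively equivalent arrangements (permute
$x,y,z$ cyclically and rescale $t$). With this identification the last column
gives, up to twist, the 18 threefolds of \cite[Table~1]{CM}. We use the result
of \cite{CM} that those with $n\ne154$ are split. The rest of (1) is contained
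in Propositions \ref{p:kummer}, \ref{p:planes}, \ref{p:154} and \ref{p:good},
and (2) follows from the next lemma. We denote by $V_f$ the representation of a
newform $f$ of weight $k$, with Hodge--Tate weights $0,k-1$.

\begin{lemma}\label{l:split}
If $V_\ell\otimes\bar\QQ_\ell$ is reducible for one $\ell\ge5$, then $X$ is
split. If $X$ is split, then $f$ and $g$ have rational coefficients and
$V_\ell$ is the orthogonal sum $V_f\oplus V_g(-1)$ for every $\ell$.
\end{lemma}

\begin{proof}
Let $U$ be a proper non--zero subrepresentation. Its determinant is a power of
the cyclotomic character times a character of finite order, so by purity the
Hodge--Tate weights of $U$ have average $3/2$. They are therefore $\{0,3\}$ or
$\{1,2\}$, and $U^\perp$ has the other pair. Hence the representation is
$U\oplus U^\perp$, with irreducible summands of determinant $\QQ_\ell(-3)$.
This decomposition is unique, so it is defined over $\QQ_\ell$. For $\ell\ge5$,
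every odd irreducible two--dimensional geometric representation with distinct
Hodge--Tate weights is a twist of the representation of a newform
(\cite{Pan}). This proves the first assertion. The second follows from the
Chebotarev theorem, applied to $(f,g)$ and to its Galois conjugates.
\end{proof}

\section{Kummer fibrations}

This section deals with the missing example and with the two families that come
from a product.

\begin{prop}\label{p:kummer}
The threefold $X_{154}(2)$ is split, with the forms given in
Theorem~\ref{main}. If $X_4(s)$ or $X_{13}(s)$ is split, then
$s\in\{-1,2,\frac12\}$.
\end{prop}

Let $\chi$ be the quadratic character of $\FF_q$. The local system $\mathcal L$
of the Legendre family has trace function
\[
a(\lambda)=-\sum_{x\in\FF_q}\chi(x(x-1)(x-\lambda)).
\]
For binary linear forms $f_1,\dots,f_4$ with determinants $[ij]$, the curve
$v^2=f_1f_2f_3f_4$ is the Legendre curve with $\lambda=[13][24]/([12][34])$,
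twisted by $\pm[12][34]$. We use this to identify the local systems below, up
to a constant twist.

Suppose that $X$ is birational to $u^2=F_1F_2$, where $v^2=F_1$ and $v^2=F_2$
are smooth genus one fibrations over an open set $\iota:U\subset\PP^1$, with
local systems $\mathcal V_1,\mathcal V_2$. Put
\[
W=H^1(\PP^1_{\bar\QQ},\iota_*(\mathcal V_1\otimes\mathcal V_2)).
\]

\begin{lemma}\label{l:W}
If $X$ is split, then $V_f$ is a constituent of $W$. If moreover $W$ has
dimension four and is unramified at $p$, and $T_1,T_2$ are the traces of
Frobenius and of its square, then $\Delta=2T_2-T_1^2+8p^3$ is a square.
\end{lemma}

\begin{proof}
The fiber product $Y$ of the two fibrations dominates $X$. The constituents of
$H^3_c$ that have a Hodge--Tate weight $0$ are not changed by blowing up or by
removing a surface. So $V_f$ occurs in $H^3_c(Y)$. By the Leray spectral
sequence it occurs in $H^1_c(U,\mathcal V_1\otimes\mathcal V_2)$, whose part of
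weight three is $W$. Since $W$ is symplectic, its Frobenius polynomial is
$(T^2-x_1T+p^3)(T^2-x_2T+p^3)$ with $x_1=a_p(f)\in\ZZ$, and
$\Delta=(x_1-x_2)^2$.
\end{proof}

We shall use odd primes at which the fibrations have good reduction and the
points of $\PP^1\setminus U$ stay distinct. Then $W$ is unramified, and $-T_k$
is the sum of the traces on the stalks over $\PP^1(\FF_q)$, $q=p^k$. A point
where both fibers are multiplicative contributes $\pm(q+1)$, with sign $+$ when
both or neither are split multiplicative.

\medskip\noindent\textbf{Arrangement no.\ 154, $s=2$.}
Fix a large prime $p$, let $q=p^k$ vary, and put
$N=\sum_{\PP^3(\FF_q)}\chi(Q)$. The complement of $\{u\ne0\}$ in $X$ is a union
of rational surfaces. Therefore the trace on $V_\ell$ is the part of weight
three of $-N$, and terms of size $O(q)$ can be ignored.

With $A=t-z$, $B=x+y$, $C=2(x+z-t)$ we have $Q=z(z+A)(z+B)(z+C)D$, where
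\[
D=(A+\tfrac12C)(B-A-\tfrac12C)(B-A)(B-\tfrac32C).
\]
On the lines $ABC(A-B)=0$ of $\PP^2$ the sum over $z$ is bounded, except at
three points, so these lines contribute $O(q)$. On their complement substitute
\[
A=\frac1{v+1},\qquad B=\frac1v,\qquad C=\frac1{v+\lambda},\qquad z=\frac1{w-v}.
\]
Up to a square, $Q$ becomes $w(w+1)(w+\lambda)F_\lambda(v)$, with
\[
F_\lambda(v)=\tfrac18(2\lambda+3v+1)(2\lambda-v)(2\lambda+v-v^2).
\]
This is the Kummer fibration. We may sum over all $(w,v,\lambda)\in\FF_q^3$.
Indeed, $w=v$ adds the Jacobi sum $\sum\chi(D)=O(q)$, and $v=0,-1,-\lambda$ add
sums of $a(\lambda)$ against quadratic characters, which are $O(q)$ because
$\mathcal L$ is geometrically irreducible.

The quartic $F_\lambda$ has a multiple root only for $\lambda=0,1,-\frac18$.
The first two values contribute $O(q)$, whereas
\[
F_{-1/8}(v)=\tfrac38(v+\tfrac14)^2(v-\tfrac12)^2 .
\]
So the fiber at $-\frac18$ contains elliptic ruled surfaces, as in the examples
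of Hulek and Verrill (\cite{HV}). It contributes
$q\,\chi(-6)a(-\frac18)+O(q)$ to $-N$. The smooth fibers contribute, in weight
three, the trace on $W$. Consequently
\[
V_\ell^{ss}\cong W^{ss}\oplus H^1(E)(-1),\qquad E:\ -3y^2=x(x+1)(x-8),
\]
and $X$ is split by Lemma~\ref{l:split}. The curve $E$ is the twist by $-3$ of
a curve of conductor $24$, and has conductor $72$. This identifies $g$.

The point counts reported in \cite[\S1]{CM} now show that $f$ and
$\eta(2\tau)^4\eta(4\tau)^4$ have the same coefficients at the primes
$5\le p\le97$. These coefficients are even, and both $2$--adic representations
are unramified outside $6$. Each of the nine cubic fields unramified outside
$6$ has an inert prime between $5$ and $13$, so all traces are even. By
Livn\'e's theorem (\cite{Livne}, see also \cite{Meyer}), two such
representations with equal determinants have the same semisimplification once
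their traces agree at $5,7,11,13,17,19,23,73$. This identifies $f$.

\medskip\noindent\textbf{Arrangements no.\ 4 and 13.}
Both threefolds are birational to
\[
u^2=\mu(\mu-1)(\mu-s)\cdot bc(b-1)(c-1)(b-c).
\]
For no.~13 this is known (\cite{CvS}): put $(x,y,z,t)=(c,b-c,c-1,\mu/s)$. For
no.~4 put $(x,y,z,t)=(\mu-b,b-c,c-1,\mu-s)$, and then apply
$r\mapsto\mu r/(r+\mu-1)$ to $b$ and $c$.

Thus $W$ is the tensor product of $H^1$ of the Legendre curve $E_s$ and the
transcendental part of the K3 surface $S_{-1}$ of \cite{AOP}. The latter
belongs to $\eta(4\tau)^6$, so it is induced from a character $\psi$ of
$\QQ(i)$. Hence $W$ is induced from $\psi\otimes H^1(E_s)$, which is
distinguished from its conjugate by its Hodge--Tate weights. If $X$ is split,
then $W$ is reducible, so $H^1(E_s)\otimes\bar\QQ_\ell$ is reducible over
$\QQ(i)$. Then $E_s$ has complex multiplication by an order of $\QQ(i)$, and
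$j(E_s)$ is $1728$ or $1728+2\cdot378^2$. As
\[
j(E_s)-1728=\Bigl(\frac{8(s+1)(s-2)(2s-1)}{s(s-1)}\Bigr)^2,
\]
Proposition~\ref{p:kummer} follows.

\section{Double planes}

We now show that a split double octic cannot degenerate too much modulo an odd
prime. For four families this leaves only three values of $s$ to examine.

\begin{prop}\label{p:planes}
For $n=21,53,267,275$ the only split members are those in table~\ref{tab}.
\end{prop}

Let $p$ be odd, let $K$ be a sufficiently large finite extension of $\QQ_p$
with uniformizer $\pi$ and residue field $\FF_q$, and fix a Frobenius element
in its Galois group. We use the Hyodo--Kato isomorphism for smooth
quasi--compact dagger (overconvergent) varieties $Z$ over $K$, and the
semistable comparison theorem, in the form given by Colmez and Nizio\l{}
(\cite[Theorem~1.1 and \S5]{CN1}, \cite{CN2}). They provide a linear Frobenius
operator $\Phi$ on $H^i(Z):=H^i_{\dR}(Z)\otimes\mathbb C_p$ with the following
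properties.
\begin{itemize}
\item It commutes with pullbacks and with Mayer--Vietoris maps.
\item If $Z=Y^\dagger$ is the generic fiber of the weak completion of a smooth
affine $\mathcal O_K$--scheme $Y$, it is the Frobenius on the
Monsky--Washnitzer cohomology of the special fiber.
\item If $Z$ is projective, it is the Frobenius of the Weil--Deligne
representation attached to the $p$--adic \'etale cohomology.
\end{itemize}
If $X$ is split, then $\omega\in F^3H^3_{\dR}$ lies in the summand given by
$V_f$. Therefore
\begin{equation}\label{e:ab}
(\Phi-\alpha)(\Phi-\beta)\,\omega=0,\qquad\alpha\beta=q^3,
\end{equation}
where $\alpha,\beta$ are $p$--adically integral. By local--global compatibility
and purity for modular forms (\cite{Saito}), either both are Weil numbers of
weight three, or $\{\alpha,\beta\}=\pm\{q,q^2\}$. Pullback by a birational
morphism is injective, so \eqref{e:ab} holds on every smooth projective model
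of $X$, and hence on every $Z$ mapping to such a model.

Scale the eight forms to be primitive, and let $\bar Q$ be the reduction of
their product. The \emph{Hasse invariant} $h$ is the coefficient of
$(xyzt)^{p-1}$ in $\bar Q^{(p-1)/2}$. Its vanishing is not affected by a linear
change of coordinates over the residue field.

\begin{lemma}\label{l:hasse}
Suppose that $X$ is split and $h\ne0$. Then $\alpha,\beta$ have weight three
and one of them is a $p$--adic unit. Moreover $\bar Q$ has no double plane and
no sixfold point.
\end{lemma}

\begin{proof}
Let $Y$ be the \'etale double cover $u^2=Q$ of the complement of $Q=0$ in
$\PP^3_{\mathcal O_K}$. Let $\Psi$ be the trace of a lift of Frobenius on the
integral de Rham complex of $Y^\dagger$ (\cite{MW}). It commutes with $d$ and
induces $q^3\Phi^{-1}$. On two--forms it is divisible by $\pi$, and on
three--forms it reduces to a power of the Cartier operator. The Cartier
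operator sends $\bar\omega$ to $h^{1/p}\bar\omega$, so
$\Psi^k\omega\not\equiv0\pmod\pi$ for all $k$.

Let $m$ be the minimal polynomial of $\Psi$ on the class of $\omega$ in
$H^3_{\dR}(Y^\dagger)$. Its roots are among $\alpha,\beta$. Write
$m(\Psi)\omega=d\gamma$. For large $k$ the form
$\Psi^km(\Psi)\omega=d\Psi^k\gamma$ is divisible by $\pi$. Hence $m$ is not a
monomial modulo $\pi$, and it has a unit root. This excludes $\pm\{q,q^2\}$. It
also shows that $\Phi$ has an eigenvalue of weight three on $H^3(Y^\dagger)$.

Suppose that $t=0$ is a double plane, resp.\ that $(0:0:0:1)$ is a sixfold
point of $\bar Q$. Then $\bar Q$ is $t^2R(x,y,z)$ plus terms of higher, resp.\
lower degree in $t$, and $t^2R$ has the same Hasse invariant. Replace $t$ by
$p^{1/2}t$, resp.\ $p^{-1/2}t$, and scale the forms again. The new reduction is
$t^2R$, and the argument above applies to the new model $Y$. But its special
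fiber is the product of $\mathbb G_m$ and a smooth affine surface, so its $H^3$
has weights at least four (\cite{Ch}). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:planes}]
If $s\equiv0,1,\infty$ modulo an odd prime, the reduction has the following
double plane:
\[
\begin{array}{c|ccl}
\text{no.}&0&1&\infty\\\hline
21&t&z&x+t\quad(\text{after }t\mapsto st)\\
53&x&x+y+z+t&z\\
267&y&x+y-z+t&y\\
275&t&t&t\quad(\text{after }t\mapsto s^2t)
\end{array}
\]
In each case the other six planes cut out a double line on this plane, and the
remaining four cut out a point of multiplicity exactly two on that line. This
gives $h=\pm1$. So if $X$ is split, then $s$ and $1-s$ are of the form
$\pm2^k$, and $s\in\{-1,2,\frac12\}$.

It remains to exclude $2$ and $\frac12$ for no.~21 and no.~53. Put
$(A,B)=((1-s)x+y,-y-z)$, resp.\ $(A,B)=(x+y,z+t)$. Up to constants, $Q$ equals
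\begin{align*}
&y(A-y)(A-sy)(B+y)\cdot Bt(A-t)(s(A+B)-(s-1)t),\quad\text{resp.}\\
&Ax(A-x)(s(A+B)-(s-1)x)\cdot Bz(B-z)(A+B+(s-1)z).
\end{align*}
In the coordinate $w=(A+B)/(A+sB)$ both Kummer fibrations have trace function
$G(w)G(sw)$, where $G(w)=\chi(1-w)a(w)$. So $\dim W=4$, the values $s$ and
$1/s$ give the same $W$, and
\[
-T_k=2(q+1)+\sum_{w\ne0}G(w)G(sw).
\]
For $p=5$ the values of $G$ are
\[
\begin{array}{l|rrrrr}
&b=0&1&2&3&4\\\hline
\FF_5:\ w=b&1&0&-2&-2&2\\
\FF_{25}:\ w=b&1&0&-6&-6&-6\\
\FF_{25}:\ w=b\pm\sqrt2&2&-2&2&-6&-2\\
\FF_{25}:\ w=b\pm2\sqrt2&2&2&6&10&-6
\end{array}
\]
For $s=2$ we get $T_1=-4$, $T_2=-44$ and $\Delta=896$, which is not a square.
\end{proof}

\section{Vanishing periods}

For milder degenerations a splitting forces a $p$--adic period to vanish. This
settles the family of the new example.

\begin{prop}\label{p:154}
If $X_{154}(s)$ is split, then $s=2$.
\end{prop}

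For $r=2,3$ let $B_r$ be the complement of the coordinate hyperplanes in the
affine quadric $y_0^2+\dots+y_r^2=1$ over $\ZZ_p$. Its compactification and all
boundary strata are smooth quadrics. So all Frobenius eigenvalues on the
cohomology of $B_r^\dagger$ and of $(B_r\times\mathbb G_m)^\dagger$ have even
weight. Put $\xi_i=y_i^2$ and $\nu=d\xi_1\cdots d\xi_r/(y_0\cdots y_r)$. The
normalized Dirichlet integral of $\xi^a\nu$, for $a\in\ZZ^{r+1}$, is
\[
I(\xi^a)=\frac{(\frac12)_{a_0}\cdots(\frac12)_{a_r}}
{(\frac{r+1}2)_{a_0+\dots+a_r}},\qquad(c)_k=\frac{\Gamma(c+k)}{\Gamma(c)}.
\]
By analytic continuation in the exponents, $I$ respects the relation
$\sum\xi_i=1$ and kills the exact algebraic forms that are odd in every $y_i$.
Its values have at most polynomial $p$--adic growth in $a$, so it extends to
overconvergent series. Thus $I(G)=0$ whenever $G(\xi)\nu$ is exact on
$B_r^\dagger$. On monomials of degree $m$ in $\xi_1,\dots,\xi_r$ we have
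\begin{equation}\label{e:val}
v_p(I)\ge-v_p((m+1)!)\ge-\tfrac m2\quad(r=3),\qquad
v_p(I)\ge-\lfloor\log_p(2m+1)\rfloor\quad(r=2).
\end{equation}
For $r=2$ this holds because $I=(2a_1-1)!!\,(2a_2-1)!!/(2m+1)!!$, and an odd
number divides at most one more factor of the denominator than of the
numerator.

We say that the reduction has a \emph{new point} if four planes without a
common point meet modulo $p$ in a point, no three of them in a line, and no
other plane passes through this point. In suitable affine coordinates over
$\ZZ_p$, and up to a constant,
\begin{equation}\label{e:point}
Q=xyz(\eps-x-y-z)\,F,\qquad0\ne\eps\in p\ZZ_p,\quad
F\in\ZZ_p[x,y,z],\quad F(0)=1.
\end{equation}
We say that it has a \emph{new line} if, with $\eps$ and $F$ as before, we can
write
\begin{equation}\label{e:line}
Q=xy(\eps-x-y)\,z(z+l)\,F,\qquad l\in\ZZ_px+\ZZ_py+p\ZZ_p.
\end{equation}
So three planes acquire a common line, and exactly two others cross it at the
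origin.

\begin{lemma}\label{l:van}
Suppose that $X$ is split and $h\ne0$. Then the reduction has no new point. If
it has a new line, let $c(x,y)$ be the constant term in $z$ of
$((1+l/z)F)^{-1/2}$. Then
\[
\varpi:=I(c(\eps\xi_1,\eps\xi_2))=0,
\]
and this forces $p=3$.
\end{lemma}

\begin{proof}
In case \eqref{e:point} the substitution $(x,y,z)=\eps(\xi_1,\xi_2,\xi_3)$
defines a map $B_3^\dagger\to X$, under which $\omega$ becomes a non--zero
multiple of $F(\eps\xi)^{-1/2}\nu$. This form is exact by \eqref{e:ab}, since
$\alpha,\beta$ have odd weight. But by \eqref{e:val} the series
$I(F(\eps\xi)^{-1/2})$ is $1$ plus terms of positive valuation, a
contradiction.

In case \eqref{e:line} substitute $(x,y,z)=(\eps\xi_1,\eps\xi_2,p^{1/2}\zeta)$.
Again $\omega$ becomes exact on $(B_2\times\mathbb G_m)^\dagger$. Taking the
residue in $\zeta$ gives $\varpi=0$. Now $c\in\ZZ_p[[x,y]]$ and
$c(0)\equiv1\pmod p$. For $p\ge5$ it follows from \eqref{e:val} that
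$\varpi\equiv1\pmod p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:154}]
Take $p=3$. Then $h=s^2+1$ for $s\in\ZZ_3$ and $h=1$ otherwise, so $h$ never
vanishes. For $s\equiv0$ and $s\equiv\infty$ there is a double plane, namely
$z$ and $x+z-t$, and Lemma~\ref{l:hasse} applies. In the two remaining discs we
use the chart $x+z-t=1$.

\emph{The disc $s=-1+\eps$.} Here $P_7=x+y-\eps$, and
\[
-Q=xy(\eps-x-y)\cdot t(t+\eps-x)\cdot(1+y)(1+t-x)(1+t+y).
\]
This is a new line. We have $\varpi=\sum c_m\eps^m$, where $c_0=1$ and $c_m$ is
a $\ZZ_3$--linear combination of values of $I$ on monomials of degree at most
$m$. By \eqref{e:val}, $\varpi$ is a restricted power series in $e=\eps/3$ over
$\ZZ_3$, congruent to $1+3c_1e$ modulo $3$. It has at most one zero in $\ZZ_3$.
By Proposition~\ref{p:kummer} this zero is $\eps=3$, that is $s=2$. (As a
check, $c_1=\frac16$, $c_2=\frac{37}{120}$, and
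$1+3c_1+9c_2=\frac{171}{40}\equiv0\pmod9$.)

\emph{The disc $s=-2+\eps$.} Here we need a second period. We have
$P_7=x+P_6-\eps$. Put $x=\eps\xi_1$, $P_6=b=\eps\xi_2$, $A=1-x$ and
$B=1-\eps+x$. Let $Z\to B_2^\dagger$ be the family of smooth projective genus
one curves
\[
v^2=(1-b)\,t(t+b)(A+t)(B-t)
\]
defined by the other five forms. It maps to a smooth projective model of $X$,
and $\omega$ becomes a non--zero multiple of $\nu\wedge dt/v$.

Cover $Z$ by $|t|\le|\eps|^{1/2}$ and $|t|\ge|\eps|^{1/2}$. On the first part
$(1-b)(A+t)(B-t)$ is a square, and on the second $(1-b)(1+b/t)$ is a square.
After an affine change of $t/b$, resp.\ $1/t$, each part is therefore the
product of $B_2^\dagger$ and a double cover of a disc with two constant branch
points. Such a cover is an annulus. The two parts meet in two copies of
$(B_2\times\mathbb G_m)^\dagger$. By Mayer--Vietoris $H^3(Z)$ has only even
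weights. So if $X$ is split, the class of $\omega$ on $Z$ is zero.

The Legendre parameter of the fibers is $\lambda=b(A+B)/(A(B+b))$. Put
\[
f_k=\frac{(\frac12)_k^2}{k!^2},\qquad F_0(\lambda)=\sum_{k\ge0}f_k\lambda^k,
\qquad F_1(\lambda)=4\sum_{k\ge1}
\Bigl(\frac1{k+1}+\dots+\frac1{2k}\Bigr)f_k\lambda^k,
\]
so that $F_0$ and $F_0\log\lambda+F_1$ solve Legendre's equation. The formal
periods of $dt/v$, that is, its pairings with horizontal sections, are then
$G_0$ and $G_0\log\xi_2+G_1$, where
\[
G_0=\rho F_0(\lambda),\qquad
G_1=\rho\bigl(F_0(\lambda)\log(\lambda/2b)+F_1(\lambda)\bigr),\qquad
\rho=((1-b)A(B+b))^{-1/2}.
\]
The coefficient of $\eps^m$ in $G_i$ is a polynomial of degree at most $m$ in
$\xi_1,\xi_2$. It is integral for $G_0$, and has valuation at least
$-\lfloor\log_32m\rfloor$ for $G_1$. Moreover
\[
G_0=1+\tfrac12(1+\xi_2)\eps+O(\eps^2),\qquad G_1=O(\eps).
\]

By the Leray spectral sequence, $\nu\otimes dt/v$ is exact in the de Rham
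complex of the Gauss--Manin connection on $B_2^\dagger$. Hence $G_0\nu$ is
exact and $(G_0\log\xi_2+G_1)\nu=d(\gamma_0\log\xi_2+\gamma_1)$, with
overconvergent forms $\gamma_i$. Differentiating the Dirichlet integral in the
exponent of $\xi_2$ extends $I$ to multiples of $\log\xi_2$. The extension has
polynomial growth and kills exact forms, and for $i,j\ge0$
\[
I(\xi_1^i\xi_2^j\log\xi_2)=-I(\xi_1^i\xi_2^j)\sum_{k=j}^{i+j}\frac2{2k+1}.
\]
We obtain $I(G_0)=0$ and $I(G_0\log\xi_2+G_1)=0$. The first equation and
\eqref{e:val} force $v_3(\eps)=1$. In the second the constant term is $-2$, and
the term of order $m\ge2$ has valuation at least
$m-2\lfloor\log_3(2m+1)\rfloor\ge0$. The coefficient of $\eps$ lies in
$-\frac19+\frac13\ZZ_3$, so the term of order one has valuation $-1$. The sum
cannot vanish, and this disc has no split member.
\end{proof}

\section{Good reduction}

For the last four families we must also treat residue discs on which the
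arrangement does not degenerate.

\begin{prop}\label{p:good}
For $n=8,244,249,274$ the only split members are those in table~\ref{tab}.
\end{prop}

Let $p\ge5$, and let $X=X_n(s_0)$ belong to one of these families, with
$s_0\in\QQ\cap\ZZ_p$ and $\delta(s_0)$ a unit. Choose a coordinate $\sigma$ on
the residue disc centered at $s_0$, so that the family is smooth over
$R=\ZZ_p[[\sigma]]$. Let $M$ be $H^3_{\dR}(X/\ZZ_p)$ modulo torsion, with its
crystalline Frobenius $\varphi$ and its perfect pairing. Let $\omega_k\in M$ be
the value of $\nabla_{d/d\sigma}^k\omega$ at $\sigma=0$. Part (1) of the next
lemma is the uniqueness of a canonical lift; compare \cite{Fu} and
\cite[\S9.1]{XW}.

\begin{lemma}\label{l:good}
Suppose that $X$ is split and $h\ne0$.
\begin{enumerate}
\item No other member in the residue disc is split.
\item If $\langle\omega_0,\omega_3\rangle$ is a unit, then
$\langle\omega_0,\omega_p\rangle\equiv0\pmod p$.
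\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\omega_0,\omega_1$ are independent in $M/pM$. As $p>3$, the
Hodge spectral sequence over $\ZZ_p$ degenerates and the Hodge filtration
consists of direct summands (\cite{FM}). So it suffices to show that
$H^1(\mathcal T_X)\cong H^1(\Omega^2_X)$ is torsion free and that the
Kodaira--Spencer class is non--zero modulo $p$. The special fiber is a double
cover of a blow--up $\tilde P$ of $\PP^3$, branched along a smooth divisor $D$.
The direct image of its tangent sheaf is
$\mathcal T_{\tilde P}(-\log D)\oplus\Omega^2_{\tilde P}$. It has no sections,
because no vector field on $\PP^3$ is tangent to all eight planes. This gives
torsion freeness. If the Kodaira--Spencer class vanished, the first order
deformation of $(\tilde P,D)$, and hence of the arrangement, would be trivial.
But in each family one of the projective invariants
$c_{ij}c_{kl}/(c_{il}c_{kj})$ of the coefficient matrix of $P_5,\dots,P_8$
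equals $\pm s$ or $s+1$.

By Lemma~\ref{l:hasse} the summand of $M[1/p]$ given by $f$ has slopes $0,3$.
The other summand has slopes in $[1,2]$. Both $\varphi$ and its adjoint
$p^3\varphi^{-1}$ preserve $M$. Splitting off their unit root parts gives
\[
M=M_f\oplus M_g,\qquad M_f=\ZZ_pe_0\oplus\ZZ_pe_3,
\]
with $e_i$ an eigenvector of slope $i$. The splitting respects the Hodge
filtration. So $\omega_0\in M_f$ and $\omega_1=c\,\omega_0+\gamma$, with
$c\in\ZZ_p$ and $\gamma\in M_g\setminus pM_g$.

(1) The crystalline cohomology of the member with parameter $\sigma\in p\ZZ_p$
is identified with $M$, and its three--form becomes $\sum\omega_k\sigma^k/k!$
(\cite{BO}). If this member is split, the form lies in $M_f$, since $M_f$ is
characterized by its slopes. Its component in $M_g$ lies in
$\sigma(\gamma+pM_g)$, so $\sigma=0$.

(2) The lift $\sigma\mapsto\sigma^p$ gives a horizontal Frobenius $\varphi_R$
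on the cohomology over $R$. For an integral section
$\kappa=\sum\kappa_k\sigma^k/k!$, the series
$\langle\varphi_R\kappa,\omega\rangle$ lies in $R$, and its coefficient of
$\sigma^p$ is
\[
\langle\varphi\kappa_0,\omega_p\rangle/p!+
\langle\varphi\kappa_1,\omega_0\rangle .
\]
The hypothesis makes $\omega_0,\dots,\omega_3$ a basis of $M$, so we can choose
$\kappa$ with $\kappa_0=e_0$. This gives
$\langle e_0,\omega_p\rangle\equiv0\pmod p$. Next take $\kappa=\omega$. Then
$\varphi_R\omega$ is divisible by $p^3$, and so is
$\langle\varphi\omega_1,\omega_0\rangle=
c\langle\varphi\omega_0,\omega_0\rangle$. Hence
$\langle p^{-3}\varphi\omega_0,\omega_p\rangle\equiv0\pmod p$. Finally,
$\omega_0$ is primitive and $\varphi\omega_0\in p^3M$, so the
$e_3$--coordinate of $\omega_0$ is a unit. Therefore $e_0$ and
$p^{-3}\varphi\omega_0$ span $M_f$, which contains $\omega_0$.
\end{proof}

We now prove Proposition~\ref{p:good}. For each family we choose one prime.
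Expanding $Q^{(p-1)/2}$ gives, up to sign,
\[
\begin{array}{c|c|l}
\text{no.}&p&h\\\hline
249&5&e^2+3e+4,\quad e=s(s+1)\\
274&7&5s^6+s^5+2s^4+4s^3+2s^2+s+5\\
244&11&s^5(1+9j+4j^2+4j^3+8j^4+3j^5),\quad j=(s-1)^2/s\\
8&5&s^2+2s+4
\end{array}
\]
None of these polynomials in $s$ has a zero in $\FF_p$. For no.~8 and no.~249
the Hasse invariant at $s\equiv\infty$ is the leading coefficient. For no.~244
and no.~274 the arrangements with parameters $s$ and $1/s$ are equivalent, by
$(x,y,z,t)\mapsto(x,y,st,sz)$, resp.\ $(z,-t,x,-y)$. For these two families we
consider only one disc from each reciprocal pair.

\medskip\noindent\textbf{Arrangement no.\ 249.}
For $s\equiv0,-1,\infty$ there is a double plane. For $s\equiv2$ the relation
$P_7-(s+1)P_5+sx-t=-(2s+1)z$ gives a new point. The discs $s\equiv3$ and
$s\equiv1$ contain $\frac12$ and $-\frac32$, and Lemma~\ref{l:good}(1) applies.

\medskip\noindent\textbf{Arrangement no.\ 274.}
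For $s\equiv-1$ there is a double plane. The relations
\begin{align*}
P_7-(s+1)P_5+x-t&=-(s+2)z,\\
P_8-(s+1)P_7+s^2x-sz&=-(s^2+s+1)y,\\
P_8+z-t&=s(x+y+t)
\end{align*}
give new points for $s\equiv-2$ and $s\equiv2$, and a new line for $s\equiv0$,
with origin $(0:1:0:0)$. The remaining disc contains $s=1$.

\medskip\noindent\textbf{Arrangement no.\ 244.}
There is a double plane for $s\equiv1$ and a sixfold point for $s\equiv0$. For
$s\equiv2$ the relation $P_6-P_7-P_8+sz=(s-2)t$ gives a new point. The disc of
$-1$ is covered by Lemma~\ref{l:good}(1). We are left with $s\equiv3,5,7$.

In the chart $sz+t=1$, with $w=x+y$ and $d=z+t$,
\[
(s-1)^2Q=x(x+1)(w-x)(w-x+1)\cdot(1-d)(sd-1)(w+d)(w+sd).
\]
In the coordinate $r=1/(w+1)$ the two local systems are $\mathcal L(r^2)$ and
$\mathcal L(jr(r-1))$. So $\dim W=4$ and
\[
-T_k=(q+1)(1+\chi(-1)+\chi(j))+\sum_{r\ne0,1}a(r^2)\,a(jr(r-1)).
\]
Over $\FF_{11}$ the values $a(0),\dots,a(10)$ are
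$-1,1,0,-4,-4,4,0,-4,4,4,0$. Over $\FF_{121}$ the value $a(b\pm c\sqrt{-1})$ is
invariant under $b\mapsto1-b$ and is given in the left table. The right table
contains the resulting sums.
\[
\begin{array}{c|rrrrrr}
c\backslash b&1&2&3&4&5&6\\\hline
0&1&-22&-6&-6&-6&-22\\
1&18&10&-6&6&2&-6\\
2&10&2&-2&-6&10&-18\\
3&-14&14&-2&2&-6&-22\\
4&-14&2&10&10&-10&14\\
5&10&10&-14&18&-10&-18
\end{array}
\qquad
\begin{array}{cc|rrr}
s&j&T_1&T_2&\Delta\\\hline
3&5&-60&-316&16\cdot401\\
5&1&-4&3844&16\cdot1145\\
7&2&16&-1900&64\cdot103
\end{array}
\]
In no case is $\Delta$ a square, so Lemma~\ref{l:W} excludes these discs.

\medskip\noindent\textbf{Arrangement no.\ 8.}
There is a double plane for $s\equiv\infty$ and a sixfold point for $s\equiv0$.
For $s\equiv-1$ the relation $P_5-P_7+P_8=(s+1)x$ gives a new line, with origin
$(1:-1:0:0)$. In the three good discs we use Lemma~\ref{l:good}(2).

Put $\tau=-1/s$ and $\theta=\tau\,d/d\tau$, and twist the family by $s$, which
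is a unit on these discs. In the chart $y=1$, with $v=z+1$ and $w=1+z-t$, it
becomes
\[
u^2=(1-w)\cdot x(x+1)(x+\tau w)\cdot v(v-1)(v-w).
\]
Write $(1-w)^{-1/2}F_0(w)=\sum b_kw^k$. Legendre's equation gives
\[
(k+1)^2b_{k+1}=(2k^2+2k+\tfrac34)b_k-k^2b_{k-1}.
\]
The period over a torus with $|\tau w|<|x|<1<|v|<|w|$ is a non--zero multiple
of $\sum f_kb_k\tau^k$. It is annihilated by
\[
\mathcal D=\theta^4-\tau(\theta+\tfrac12)^2(2\theta^2+2\theta+\tfrac34)
+\tau^2(\theta+\tfrac12)^2(\theta+\tfrac32)^2,
\]
a Hadamard product of the kind tabulated in \cite{AESZ}.

We need the exact value of $C_3$, where
$C_k=\langle\omega,\nabla_\theta^k\omega\rangle\in\QQ(\tau)$. The integral
$J(\lambda)=\int_{\mathbb C}|dx\,d\bar x|/|x(x-1)(x-\lambda)|$ satisfies
$J(1/\lambda)=|\lambda|J(\lambda)$, and
$J(\lambda)=-4\pi\log|\lambda|+O(1)$ for $\lambda\to0$. With
$L=-\log|\tau|\to\infty$ we get
\[
\int_{X(\mathbb C)}|\omega\wedge\bar\omega|
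=2\int_{\mathbb C}\frac{J(w)J(\tau w)}{|1-w|}\,|dw\,d\bar w|
\sim2(4\pi)^3\int_0^Lr(L-r)\,dr=2\cdot\frac{(4\pi L)^3}6 .
\]
By the nilpotent orbit theorem the logarithm $N$ of the monodromy at $\tau=0$
has $N^3\ne0$, and $\exp(-N\log\tau/2\pi i)\,\omega$ has a limit
$\omega_\infty$. The algebraic pairing is $(2\pi i)^{-3}$ times the topological
one, so the integral is asymptotic to
$|\langle\omega_\infty,N^3\bar\omega_\infty\rangle|(2L)^3/6$. Since $N^3$ is
real of rank one, this equals $|C_3(0)|(4\pi L)^3/6$. Thus $C_3(0)=\pm2$.

The local system $H^3$ is semisimple and $N^3\ne0$, so it is irreducible. Hence
$\mathcal D$ annihilates $\omega$ itself. Modulo $\omega$ and
$\nabla_\theta\omega$ this says that
$\nabla_\theta^4\omega=a_3\nabla_\theta^3\omega+a_2\nabla_\theta^2\omega$, with
\[
a_3=\frac{4\tau}{1-\tau},\qquad a_2=\frac{13\tau-22\tau^2}{4(1-\tau)^2}.
\]
Griffiths transversality gives $C_0=C_1=C_2=0$, and hence $C_4=2\theta C_3$.
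Therefore
\[
C_3=\frac{\pm2}{(1-\tau)^2},\qquad
C_5=(a_3^2+\theta a_3+a_2)\,C_3=\frac{\tau(29+42\tau)}{4(1-\tau)^2}\,C_3 .
\]
So $C_3$ is a $5$--adic unit on the good discs. Since
$\tau^5(d/d\tau)^5\equiv\theta^5-\theta\pmod5$, Lemma~\ref{l:good}(2) shows
that a split member satisfies $29+42\tau\equiv0\pmod5$, that is $s\equiv3$. By
Lemma~\ref{l:good}(1) it is $s=3$. This completes the proof of
Proposition~\ref{p:good} and of Theorem~\ref{main}.

\begin{example}
A family may have no split member at all. Consider the hypergeometric family
\[
u^2=xyzt(x+y)(y+z)(z+t)(x+st),\qquad s\ne0,1,
\]
which is no.~2 in \cite{Meyer}, and take $p=3$. Then $h=s+1$. There is a double
plane for $s\equiv0,\infty$ and a new point for $s\equiv1$. For $s\equiv-1$ the
Kummer fibration over $w=x/z$ has trace function $\chi(w)a(w)a(-w)$. It gives
$T_1=0$, $T_2=-12$ and $\Delta=192$. So $V_\ell$ is absolutely irreducible for
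all rational $s\ne0,1$ and all $\ell\ge5$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AOP} S. Ahlgren, K. Ono, D. Penniston, \emph{Zeta functions of an
infinite family of K3 surfaces}, Amer. J. Math. 124 (2002).
\bibitem{AESZ} G. Almkvist, C. van Enckevort, D. van Straten, W. Zudilin,
\emph{Tables of Calabi--Yau equations}, arXiv:math/0507430.
\bibitem{BO} P. Berthelot, A. Ogus, \emph{Notes on crystalline cohomology},
Princeton Univ. Press, 1978.
\bibitem{Burek} D. Burek, \emph{Rigid realizations of modular forms in
Calabi--Yau threefolds}, arXiv:1705.04059.
\bibitem{CT} A. Cadoret, A. Tamagawa, \emph{A uniform open image theorem for
$\ell$--adic representations, I}, Duke Math. J. 161 (2012).
\bibitem{COES} P. Candelas, X. de la Ossa, M. Elmi, D. van Straten, \emph{A one
parameter family of Calabi--Yau manifolds with attractor points of rank two},
J. High Energy Phys. (2020).
\bibitem{Ch} B. Chiarellotto, \emph{Weights in rigid cohomology. Applications
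to unipotent $F$--isocrystals}, Ann. Sci. \'Ecole Norm. Sup. 31 (1998).
\bibitem{CN1} P. Colmez, W. Nizio\l, \emph{On $p$--adic comparison theorems for
rigid analytic varieties, I}, M\"unster J. Math. 13 (2020); arXiv:1905.04721.
\bibitem{CN2} P. Colmez, W. Nizio\l, \emph{On the cohomology of $p$--adic
analytic spaces, I: The basic comparison theorem}, J. Algebraic Geom. 34
(2025); arXiv:2104.13448.
\bibitem{CK} S. Cynk, B. Kocel--Cynk, \emph{Classification of double octic
Calabi--Yau threefolds defined by an arrangement of eight planes II},
arXiv:2602.19413.
\bibitem{CM} S. Cynk, C. Meyer, \emph{Modularity of some non--rigid double
octic Calabi--Yau threefolds}, Rocky Mountain J. Math. 38 (2008);
arXiv:math/0505670.
\bibitem{CvS} S. Cynk, D. van Straten, \emph{Picard--Fuchs operators for octic
arrangements I (The case of orphans)}, arXiv:1709.09752.
\bibitem{FM} J.-M. Fontaine, W. Messing, \emph{$p$--adic periods and $p$--adic
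\'etale cohomology}, Contemp. Math. 67 (1987).
\bibitem{Fu} Y. Fu, \emph{$p$--adic rigidity, supercongruences, and canonical
lifts in Calabi--Yau families}, arXiv:2609.36045.
\bibitem{GY} F. Gouv\^ea, N. Yui, \emph{Rigid Calabi--Yau threefolds over $\QQ$
are modular}, Expo. Math. 29 (2011).
\bibitem{HV} K. Hulek, H. Verrill, \emph{On the modularity of Calabi--Yau
threefolds containing elliptic ruled surfaces}, Mirror Symmetry V, AMS/IP,
2006.
\bibitem{Livne} R. Livn\'e, \emph{Cubic exponential sums and Galois
representations}, Contemp. Math. 67 (1987).
\bibitem{Meyer} C. Meyer, \emph{Modular Calabi--Yau threefolds}, Fields Inst.
Monogr. 22, AMS, 2005.
\bibitem{MW} P. Monsky, G. Washnitzer, \emph{Formal cohomology I}, Ann. of
Math. 88 (1968).
\bibitem{Pan} L. Pan, \emph{The Fontaine--Mazur conjecture in the residually
reducible case}, J. Amer. Math. Soc. 35 (2022).
\bibitem{Saito} T. Saito, \emph{Modular forms and $p$--adic Hodge theory},
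Invent. Math. 129 (1997); and \emph{Weight--monodromy conjecture for
$\ell$--adic representations associated to modular forms}, in: The arithmetic
and geometry of algebraic cycles, Kluwer, 2000.
\bibitem{XW} Y. Xiao, Z. Wu, \emph{Rational Hodge splitting and Galois
uniqueness for a Hulek--Verrill threefold}, arXiv:2612.04977.
\end{thebibliography}
\end{document}
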